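\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vcl}{v_{\rm cl}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE Size-independent convergence of self-consistent field iterations for the Schr\"odinger--Poisson problem}\\[2em]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We study self-consistent field iterations for the Schr\"odinger--Poisson (or reduced Hartree--Fock) problem at positive temperature in a periodic cell of arbitrary size. The nuclei are only subject to an upper bound on the local charge, so that solids, surfaces, clusters and vacuum may be combined freely. We prove that Gummel's iteration converges from every continuous starting potential without damping. Its error per electron is at most $Cq^n$ after $n$ steps, where $C$ and $q<1$ depend neither on the cell nor on the arrangement of the nuclei. We also prove that the local density of states preconditioner of [{\it M. F. Herbst, A. Levitt, J. Phys.: Condens. Matter, 33 (2021)}] has an explicit local rate with the same independence, and that no translation-invariant preconditioner has this property. The rates come from weighted linear eigenvalue problems whose weight is controlled at extremal points, a strategy that Henning used for the Gross--Pitaevskii equation.
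\end{abstract}

\section{Introduction}
The electrons in a solid or a semiconductor device move in an electrostatic field which they partly generate themselves. In thermal equilibrium, the basic model for this situation is the Schr\"odinger--Poisson problem, also called the reduced Hartree--Fock model. It is the Kohn--Sham model without exchange and correlation. Given a distribution $\nu$ of nuclear charges, one looks for a potential $V$ and an orthonormal basis of eigenfunctions $\psi_i$ with
\begin{align}\label{SP}
(-\Delta+V)\psi_i=\lambda_i\psi_i,\qquad
\rho=\sum_{i\ge1}\frac{|\psi_i|^2}{1+e^{\lambda_i}},\qquad
-\Delta V=\beta\,(\rho-\nu).
\end{align}
Here $\rho$ is the electron density and the Fermi level is absorbed into $V$. Energies and lengths are measured in thermal units, which leaves one coupling constant $\beta>0$.

This nonlinear eigenvector problem is usually solved by self-consistent field (SCF) iterations. The expensive part of each step is the evaluation of $\rho$ for a given potential. In a cell of diameter $L$, the Coulomb operator $(-\Delta)^{-1}$ amplifies long waves by a factor of order $L^2$. Simple iterations therefore need more and more steps as the system grows. This effect is known as {\it charge sloshing}.

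The common remedies can be sorted into three groups. The first is damping, for which convergence on a fixed system is well studied \cite{CaL00,CKL21,Lev20}, but with rates that are not uniform in $L$. The second is linear preconditioning. Kerker's preconditioner \cite{Ker81} is a Fourier multiplier modelled on the homogeneous electron gas. Since it performs badly for systems that contain vacuum, inhomogeneous preconditioners were designed by Lin and Yang \cite{LiY13} and by Herbst and Levitt \cite{HeL21}. The latter is built from the local density of states (LDOS). The third group solves a cheap nonlinear model problem in each step. It contains Thomas--Fermi mixing \cite{RCW01} and the iteration of Gummel \cite{Gum64}, whose quantum versions are standard in device simulation, cf.\ \cite{Pin02,TGPR97}.

Few rigorous results take the system size into account. The closest one is due to Levitt \cite{Lev20}. He considers an infinite periodic crystal with a small defect and proves local convergence of the Kerker iteration for small damping parameters. A related fixed point argument for small random perturbations of a constant background is given in \cite{ChZ21}. For strongly inhomogeneous systems the evidence is numerical or relies on model susceptibilities \cite{HeL21,LiY13}. To our knowledge, the following questions have been open:
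\begin{itemize}
\item Is there an SCF iteration that converges globally, with a number of steps that is bounded independently of the size and the geometry of the system?
\item Does the LDOS preconditioner remove the size dependence of the convergence rate for every arrangement of the nuclei?
\end{itemize}
We show that the answer to both questions is yes. For the first one, Gummel's iteration suffices, and it needs no damping, line search or tuning. We also prove that the failure of translation-invariant preconditioners in the presence of vacuum is unavoidable.

Our strategy is taken from Henning's analysis \cite{Hen23} of the inverse iteration for the Gross--Pitaevskii equation. He identifies the local rate with the extreme eigenvalue of a weighted linear eigenvalue problem, and bounds the weight by evaluating the equation at a maximum of the ground state. In our case a sum rule reduces the spectral estimate to a pointwise bound for the weight $\rho$. The new difficulties are that $\rho$ depends nonlocally on $V$ and that it degenerates in vacuum. We overcome them by heat kernel estimates, which allow us to apply the extremal point argument to every iterate and not only to the solution. This is what makes the result global.

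All results concern the model \eqref{SP} at a fixed positive temperature. Our constants deteriorate as the temperature tends to zero, and those of the global theorem are far from sharp.\\[0.3em]
{\bf Outline.} Section \ref{sec-setting} fixes the setting and collects basic estimates. The main result on Gummel's iteration is stated and proved in Section \ref{sec-gummel}. The LDOS preconditioner is treated in Section \ref{sec-ldos} and translation-invariant preconditioners in Section \ref{sec-kerker}.

\section{Setting and preliminaries}\label{sec-setting}
Throughout the paper we assume that
\begin{enumerate}[label={(A\arabic*)}]
\item\label{A1} $\Omega=\R^3/(L_1\Z\times L_2\Z\times L_3\Z)$ with $L_1,L_2,L_3\ge1$. We set $L:=\max_iL_i$.
\end{enumerate}
Functions on $\Omega$ are real-valued and are identified with periodic functions on $\R^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_\infty$ for the maximum norm. For given $\beta>0$ and $M\ge1$, the data are
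\begin{enumerate}[resume,label={(A\arabic*)}]
\item\label{A2} a potential $U$ with $\|U\|_{L^2(Q)}\le M$ for every unit cube $Q$, and
\item\label{A3} a background charge $m\in C(\Omega)$ with $0\le m\le M$ and $N:=\int_\Omega m>0$.
\end{enumerate}
Note that $m$ may vanish on most of $\Omega$. A constant is called {\it uniform} if it depends only on $\beta$ and $M$. The letters $c,C$ denote positive uniform constants, unless a further dependence is stated.

For $v\in L^2(\Omega)$, let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H_v:=-\Delta+U+v$, with real orthonormal eigenfunctions $\psi_i$. With $f(\lambda):=(1+e^\lambda)^{-1}$, the density and the LDOS are
\begin{align*}
\rho[v]:=\sum_if(\lambda_i)\,\psi_i^2,\qquad D[v]:=-\sum_if'(\lambda_i)\,\psi_i^2 .
\end{align*}
We seek $v^*\in H^1(\Omega)$ with
\begin{align}\label{SCF}
-\Delta v^*=\beta\,(\rho[v^*]-m)
\end{align}
and write $\rho^*:=\rho[v^*]$. Integrating \eqref{SCF} shows that $\int_\Omega\rho^*=N$.

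\begin{remark}[Point nuclei]
Let $\nu\neq0$ be a non-negative measure with $\nu(Q)\le M_0$ for all unit cubes $Q$. Set $m:=e^{\Delta}\nu$ and $U:=-\beta\int_0^1e^{s\Delta}\nu\dd s$. Then $-\Delta U=\beta(m-\nu)$, so that \eqref{SP} is equivalent to \eqref{SCF} with $V=U+v^*$. Since $\|e^{s\Delta}\nu\|_{L^2(Q)}\le CM_0s^{-3/4}$ for $s\le1$, assumptions \ref{A2} and \ref{A3} hold with $M=M(\beta,M_0)$. The potential $v=0$ corresponds to a superposition of neutral atoms.
\end{remark}

Following Nier \cite{Nie93}, we consider on $H^1(\Omega)$ the energy
\begin{align*}
F(v):=\frac1{2\beta}\|\nabla v\|^2+(m,v)+P(v),\qquad P(v):=\Tr\log(1+e^{-H_v}).
\end{align*}
The next statement is standard perturbation theory, cf.\ \cite{Lev20,Nie93}.

\begin{proposition}\label{prop-smooth}
The maps $P:L^2(\Omega)\to\R$ and $\rho,D:L^2(\Omega)\to L^2(\Omega)$ are continuously differentiable. We have $P'(v)=-\rho[v]$ and $\rho'[v]=-\chi_v$, where
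\begin{align}\label{chi}
(\chi_vh,k)=\sum_{i,j}c_{ij}\,h_{ij}k_{ij},\qquad h_{ij}:=(h\psi_i,\psi_j),\qquad
c_{ij}:=-\frac{f(\lambda_i)-f(\lambda_j)}{\lambda_i-\lambda_j}>0,
\end{align}
with $c_{ij}:=-f'(\lambda_i)$ if $\lambda_i=\lambda_j$.
\end{proposition}
To recall the reason, write the functions of $H_v$ as Cauchy integrals over the boundary of a half strip with $|\operatorname{Im}z|<1$ around the spectrum. On this contour, $(z-H_v)^{-1}$ and $h(z-H_v)^{-1}$ have Hilbert--Schmidt norms $O(1+|z|)$ and $O((1+|z|)\|h\|)$, locally uniformly in $v$. The scalar functions decay exponentially. Hence the resolvent identity can be inserted under the trace, and the residues give \eqref{chi}. No uniformity in $\Omega$ is needed here.

It follows that \eqref{SCF} is the equation $F'(v^*)=0$ and that the Hessian of $F$ is
\begin{align*}
a_v(h,k):=\beta^{-1}(\nabla h,\nabla k)+(\chi_vh,k).
\end{align*}
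This form is positive definite, because $\chi_v\ge0$ and $(\chi_v1,1)=\int_\Omega D[v]>0$. Thus $F$ is strictly convex and \eqref{SCF} has at most one solution. Existence is classical, and will also be recovered in Section \ref{subsec-proof}.

Our pointwise estimates rely on the diagonal of the heat kernel,
\begin{align*}
K_t^W(x):=e^{-t(-\Delta+W)}(x,x)=\int\exp\Big(-\int_0^tW(\omega_s)\dd s\Big)\dd\mathbb{W}_{x,t}(\omega),\qquad W\in L^2(\Omega).
\end{align*}
This is the Feynman--Kac formula \cite{Sim82}. The Wiener measure $\mathbb{W}_{x,t}$ on loops in $\Omega$ based at $x$ has the marginal $p_s(x,y)\,p_{t-s}(y,x)\dd y$ at time $s$, where $p_t$ is the kernel of $e^{t\Delta}$ on $\Omega$. In particular, $K_t^W$ is positive and decreasing in $W$, and
\begin{align}\label{CS}
K_t^{W_1+W_2}\le\big(K_t^{2W_1}K_t^{2W_2}\big)^{1/2}.
\end{align}

\begin{lemma}\label{lem-heat}
There is a uniform $E_0\ge0$ with $-\Delta+U\ge-E_0$. For $0<t\le1$ and $0\le\theta\le4$ we have
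\begin{align}\label{heat-upper}
K_t^{\theta U}\le C\,t^{-3/2}.
\end{align}
If $v\in C(\Omega)$ satisfies $\Delta v\le\beta M$, then for $0<t\le1$
\begin{align}\label{heat-lower}
K_t^{U+v}\ge c\,t^{-3/2}e^{-tv}.
\end{align}
\end{lemma}
\begin{proof}
On unit cubes we have $\|\varphi\|_{L^\infty(Q)}\le C\|\varphi\|_{H^2(Q)}^{3/4}\|\varphi\|_{L^2(Q)}^{1/4}$. Covering $\Omega$ by such cubes with bounded overlap gives $\|\theta U\varphi\|\le\frac12\|\Delta\varphi\|+C\|\varphi\|$. Hence $H:=-\Delta+\theta U$ is uniformly bounded below and $\|\varphi\|_{H^2(\Omega)}\le C(\|H\varphi\|+\|\varphi\|)$. The same interpolation inequality now yields $\|e^{-tH/2}\|_{L^2\to L^\infty}\le Ct^{-3/4}$, which implies \eqref{heat-upper}.

For \eqref{heat-lower} we keep only the loops that lift to closed loops in $\R^3$. They have total mass $(4\pi t)^{-3/2}$. After normalization, their position at time $s$ has the law $e^{r\Delta}\delta_x$ with $r=r(s):=s(t-s)/t$. By Jensen's inequality,
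\begin{align*}
K_t^{U+v}(x)\ge(4\pi t)^{-3/2}\exp\Big(-\int_0^t\big(e^{r(s)\Delta}(U+v)\big)(x)\dd s\Big).
\end{align*}
It remains to use $e^{r\Delta}v\le v+\beta Mr$, $|e^{r\Delta}U|\le Cr^{-3/4}$ and $\int_0^tr(s)^{-3/4}\dd s=Ct^{1/4}$.
\end{proof}
The proof also gives $\|\psi_i\|_\infty\le C(1+|\lambda_i|)$, so that the series for $\rho[v]$ and $D[v]$ converge uniformly to continuous functions. The identities $f=(1-f)e^{-\lambda}$ and $-f'=(1-f)f$ imply
\begin{align}\label{compare}
\delta_v\,K_1^{U+v}\le\rho[v]\le K_1^{U+v},\qquad\delta_v\,\rho[v]\le D[v]\le\rho[v],\qquad\delta_v:=1-f(\lambda_1).
\end{align}
In particular,
\begin{align}\label{from-below}
v\ge-\ell\qquad\Longrightarrow\qquad\rho[v]\le Ce^{\ell}\quad\mbox{and}\quad\delta_v\ge(1+e^{\ell+E_0})^{-1}.
\end{align}

Finally, we need the Poisson--Boltzmann equation. Let $X:=\{v\in C(\Omega)\,|\,\Delta v\in C(\Omega)\}$. By the mean value property, $v\in X$ satisfies $\Delta v\le0$ at a local maximum and $\Delta v\ge0$ at a local minimum.

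\begin{lemma}\label{lem-PB}
For every positive $g\in C(\Omega)$ there is a unique $v=\mathcal{S}(g)\in X$ with $-\Delta v=\beta(ge^{-v}-m)$. Moreover,
\begin{align}\label{PB-comparison}
\mathcal{S}(g)-\mathcal{S}(\tilde g)\le\max_\Omega\,\log(g/\tilde g).
\end{align}
The classical potential $\vcl:=\mathcal{S}(1)$ satisfies $e^{-\vcl}\le M$.
\end{lemma}
\begin{proof}
Let $-\Delta w=\beta(N/|\Omega|-m)$. For large $s$, the functions $w-s$ and $w+s$ are ordered sub- and supersolutions, which gives existence. Let $v=\mathcal{S}(g)$ and $\tilde v=\mathcal{S}(\tilde g)$. At a maximum of $v-\tilde v$ we have $ge^{-v}\ge\tilde ge^{-\tilde v}$. This proves \eqref{PB-comparison} and uniqueness. At a minimum of $\vcl$ we have $e^{-\vcl}\le m\le M$.
\end{proof}

\section{Gummel iteration and convergence rates}\label{sec-gummel}
Gummel's idea is to anticipate the reaction of the density to a change of the potential by a local Boltzmann factor. Each step then consists of one evaluation of the density and one scalar convex problem.

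\begin{definition}[Gummel iteration]
For $v^0\in C(\Omega)$ and $n\ge0$, let $\rho^n:=\rho[v^n]$ and let $v^{n+1}\in X$ solve
\begin{align}\label{gummel}
-\Delta v^{n+1}=\beta\,(\sigma^{n+1}-m),\qquad\sigma^{n+1}:=\rho^n\,e^{v^n-v^{n+1}}.
\end{align}
Equivalently, $v^{n+1}=\mathcal{S}(\rho^ne^{v^n})$.
\end{definition}
We measure errors in the weighted norms
\begin{align*}
\tn{h}_v^2:=\beta^{-1}\|\nabla h\|^2+(\rho[v]h,h),\qquad\tn{h}:=\tn{h}_{v^*}.
\end{align*}

\begin{theorem}[Global and size-independent convergence]\label{thm-global}
Assume \ref{A1}--\ref{A3} and let $R_0\ge0$. There are $q\in(0,1)$ and $C>0$, depending only on $\beta$, $M$ and $R_0$, with the following property. For every $v^0\in C(\Omega)$ with $\|v^0\|_\infty\le R_0$ and all $n\ge1$, the iterates \eqref{gummel} satisfy
\begin{gather}
F(v^{n+1})-F(v^*)\le q\,\big(F(v^n)-F(v^*)\big),\label{main1}\\
\frac{F(v^n)-F(v^*)}{N}+\frac{\tn{v^n-v^*}^2}{N}+\bigg(\frac{\|\rho^n-\rho^*\|_{L^1(\Omega)}}{N}\bigg)^2\le C\,q^n,\label{main2}\\
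\|v^n-v^*\|_\infty\le C\,L\,q^{n/5}.\label{main3}
\end{gather}
\end{theorem}
For the start $v^0=0$, an error $\eps$ per electron is thus reached after $O(\log(1/\eps))$ steps, whatever the cell and the positions of the nuclei. A pointwise error $\eps$ requires $O(\log(L/\eps))$ steps. The asymptotic rate can be described more explicitly.

\begin{theorem}[Asymptotic rate]\label{thm-asymptotic}
Assume \ref{A1}--\ref{A3}. Let $\mu_1$ be the largest eigenvalue of the weighted linear problem seeking $h\in H^1(\Omega)$ and $\mu\in\R$ with
\begin{align}\label{weighted-evp}
(\rho^*h-\chi_{v^*}h,k)=\mu\,\big(\beta^{-1}(\nabla h,\nabla k)+(\rho^*h,k)\big)\qquad\mbox{for all }k\in H^1(\Omega).
\end{align}
Then for every $v^0\in C(\Omega)$
\begin{align*}
\limsup_{n\to\infty}\|v^n-v^*\|_{H^2(\Omega)}^{1/n}\le\mu_1\le1-\frac{\delta_{v^*}}{1+\frac\beta6\|\rho^*\|_\infty}\le1-c
\end{align*}
with a uniform constant $c>0$.
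\end{theorem}

The proofs take four steps. In Section \ref{subsec-spectral} we compare the Hessian with local forms, with constants that involve the maximum of the density. In Section \ref{subsec-pointwise} we show that all iterates stay at a bounded distance from $\vcl$, which controls this maximum. Section \ref{subsec-proof} combines both facts with an energy inequality and proves Theorem \ref{thm-global}. Theorem \ref{thm-asymptotic} then follows from the Ostrowski theorem in Section \ref{subsec-ostrowski}.

\subsection{Spectral bounds from a sum rule}\label{subsec-spectral}
We introduce
\begin{align*}
b_v(h,k):=\beta^{-1}(\nabla h,\nabla k)+(D[v]h,k),\qquad\eta_v:=\tfrac{\beta}{12}\|\rho[v]\|_\infty .
\end{align*}
The first estimate below is a one-body Fermi--Dirac version of the double commutator bounds for the Duhamel two-point function, cf.\ \cite{DLS78,Har67}.

\begin{lemma}\label{lem-spectral}
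For $v\in L^2(\Omega)$ we have $0\le\chi_v\le\rho[v]$ as operators on $L^2(\Omega)$, and for $h\in H^1(\Omega)$
\begin{align}\label{ldos-error}
-\frac1{12}\int_\Omega\rho[v]\,|\nabla h|^2\le(D[v]h,h)-(\chi_vh,h)\le\frac16\int_\Omega\rho[v]\,|\nabla h|^2.
\end{align}
Consequently,
\begin{gather}
(1+2\eta_v)^{-1}\,b_v(h,h)\le a_v(h,h)\le(1+\eta_v)\,b_v(h,h),\label{a-vs-b}\\
\delta_v\,(1+2\eta_v)^{-1}\,\tn{h}_v^2\le a_v(h,h)\le\tn{h}_v^2.\label{a-vs-rho}
\end{gather}
\end{lemma}
\begin{proof}
Write $f_i:=f(\lambda_i)$. The number $c_{ij}$ is the logarithmic mean of $f_i(1-f_j)$ and $f_j(1-f_i)$, so that $c_{ij}\le\frac12(f_i+f_j)$. Since $\sum_jh_{ij}^2=\|h\psi_i\|^2$, this gives $\chi_v\le\rho[v]$. In the same way,
\begin{align*}
(D[v]h,h)=\sum_{i,j}\tfrac12(c_{ii}+c_{jj})\,h_{ij}^2 .
\end{align*}

By density it suffices to prove \eqref{ldos-error} for smooth $h$. Testing the equation for $\psi_i$ with $h^2\psi_i$ gives the Thomas--Reiche--Kuhn sum rule
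\begin{align*}
\sum_j(\lambda_j-\lambda_i)\,h_{ij}^2=\int_\Omega|\nabla h|^2\psi_i^2 .
\end{align*}
The negative terms on the left add up to at least $-(\lambda_i-\lambda_1)\|h\|_\infty^2$. After multiplication by $f_i$, the double series is therefore absolutely convergent, and symmetrization yields
\begin{align}\label{sumrule}
\frac12\sum_{i,j}(\lambda_i-\lambda_j)^2\,c_{ij}\,h_{ij}^2=\int_\Omega\rho[v]\,|\nabla h|^2.
\end{align}
Put $s:=(\lambda_i-\lambda_j)/2$ and $\gamma_i:=\cosh(\lambda_i/2)$. From $f(\lambda)=\frac12(1-\tanh(\lambda/2))$ we obtain $c_{ij}=\sinh(s)/(4s\gamma_i\gamma_j)$ and hence
\begin{align*}
\frac{c_{ii}+c_{jj}}{2c_{ij}}=\frac{s}{\sinh s}\,\cosh\Big(\log\frac{\gamma_i}{\gamma_j}\Big).
\end{align*}
As $|\log(\gamma_i/\gamma_j)|\le|s|$, this quotient lies between $s/\sinh s\ge1-s^2/6$ and $s\coth s\le1+s^2/3$. Together with \eqref{sumrule} this proves \eqref{ldos-error}.

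Both $a_v(h,h)$ and $b_v(h,h)$ dominate $\beta^{-1}\|\nabla h\|^2$, so \eqref{a-vs-b} follows from \eqref{ldos-error}. Finally, \eqref{a-vs-rho} follows from \eqref{a-vs-b}, \eqref{compare} and $\chi_v\le\rho[v]$.
\end{proof}

\subsection{Pointwise bounds for the iterates}\label{subsec-pointwise}
The potentials become arbitrarily large in large vacuum regions, so they cannot be bounded uniformly. We will bound their distance from $\vcl$.

\begin{proposition}\label{prop-tube}
In the setting of Theorem \ref{thm-global} there is $R=R(\beta,M,R_0)$ such that $\|v^n-\vcl\|_\infty\le R$ and $\|\Delta v^n\|_\infty\le R$ for all $n\ge1$.
\end{proposition}
The proof evaluates \eqref{gummel} at extremal points. At a minimum we need a lower bound for the density in terms of the potential at the same point.

\begin{lemma}\label{lem-lower}
There is a uniform $\ell_0$ with the following property. If $\ell\ge\ell_0$ and $v\in X$ satisfies $v\ge-\ell$ and $\Delta v\le\beta M$, then $\rho[v]\,e^{v+\ell}\ge M$ in $\Omega$.
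\end{lemma}
\begin{proof}
Fix $x\in\Omega$ and set $w:=v(x)+\ell\ge0$. The shifted eigenvalues $\tilde\lambda_i:=\lambda_i+\ell+E_0$ are non-negative. By Lemma \ref{lem-heat} and $v+\ell\ge0$, there are uniform constants $c_1,C_1$, in particular independent of $\ell$, such that
\begin{align*}
c_1t^{-3/2}e^{-tw}\le Z(t):=\sum_ie^{-t\tilde\lambda_i}\psi_i(x)^2\le C_1t^{-3/2}\qquad\mbox{for }0<t\le1.
\end{align*}
Choose $\Lambda>0$ with $2^{3/2}C_1e^{-\Lambda/2}\le c_1/2$ and put $E:=2w+\Lambda/t$. The terms of $Z(t)$ with $\tilde\lambda_i>E$ contribute at most
\begin{align*}
e^{-tE/2}\,Z(t/2)\le\tfrac12c_1t^{-3/2}e^{-tw}.
\end{align*}
Suppose that $(1-t)E\le\ell$. Then the remaining terms satisfy $\lambda_i\le t\tilde\lambda_i$ and thus $f(\lambda_i)\ge\frac12e^{-t\tilde\lambda_i}$. We have shown that
\begin{align}\label{tauber}
(1-t)(2w+\Lambda/t)\le\ell\qquad\Longrightarrow\qquad\rho[v](x)\,e^{w}\ge\tfrac14c_1t^{-3/2}e^{(1-t)w}.
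\end{align}
Now fix $t_0\in(0,\frac12]$ and $w_0>0$ with $\frac14c_1t_0^{-3/2}\ge M$ and $\frac14c_1e^{w_0/2}\ge M$, and let $\ell_0:=2w_0+\Lambda/t_0$. If $w\le w_0$, we take $t=t_0$. If $w>w_0$, we take $t=1-w_0/(2w)\in(\frac12,1)$. In both cases \eqref{tauber} applies and gives the claim.
\end{proof}

At a maximum we need to compare $\rho[v]$ with the classical density $e^{-\vcl}$. Because of tunnelling, we compare it with the average
\begin{align}\label{theta}
\vartheta(x):=\big((1-\Delta)^{-2}e^{-\vcl}\big)(x)=\frac1{8\pi}\int_{\R^3}e^{-|x-y|}\,e^{-\vcl(y)}\dd y>0 .
\end{align}
The averaging can be undone by a bounded change of the potential. Indeed, $\zeta:=\vartheta+(1-\Delta)^{-1}e^{-\vcl}\in X$ satisfies
\begin{align}\label{zeta}
e^{-\vcl}=\vartheta-\Delta\zeta,\qquad0\le\zeta\le2M.
\end{align}

\begin{lemma}\label{lem-theta}
For every $u\in C(\Omega)$ we have $\rho[\vcl+u]\le C\,\vartheta\,(K_1^{2u})^{1/2}$.
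\end{lemma}
\begin{proof}
By \eqref{compare} and \eqref{CS} it suffices to show $K_1^{2U+2\vcl}\le C\vartheta^2$. Since $\Delta\vcl\le\beta M$, we have $e^{\Delta}\vcl\le\vcl+\beta M$. Jensen's inequality and a comparison of kernels give
\begin{align*}
e^{-\vcl}\le e^{\beta M}\,e^{\Delta}(e^{-\vcl})\le C\vartheta .
\end{align*}
Fix $x$ and let $d(y):=\dist(x,y)$. Formula \eqref{theta} shows $\vartheta\le e^{d}\,\vartheta(x)$, and hence $\vcl\ge-\log\vartheta(x)-d-C$. With \eqref{CS} we obtain
\begin{align*}
K_1^{2U+2\vcl}(x)\le C\,\vartheta(x)^2\,\big(K_1^{4U}(x)\,K_1^{-4d}(x)\big)^{1/2}.
\end{align*}
The first kernel on the right is bounded by \eqref{heat-upper}. For the second one we use Jensen's inequality in time and $p_{1-s}\le C$ for $s\le\frac12$:
\begin{align*}
K_1^{-4d}(x)\le\int_0^1\!\!\int_\Omega p_s(x,y)\,e^{4d(y)}\,p_{1-s}(y,x)\dd y\dd s
\le C\sup_{s\le1/2}\int_\Omega p_s(x,y)\,e^{4d(y)}\dd y\le C.
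\end{align*}
This completes the proof.
\end{proof}

The next lemma shows that the factor $K_1^{2u}$ is small wherever $u$ is close to a large upper bound.

\begin{lemma}\label{lem-upper}
Let $A\ge2$ and $B\ge0$. If $u\in X$ satisfies $0\le u\le A$ and $-\Delta u\le B\,e^{A-u}$, then
\begin{align*}
e^{2(u-A)}\,K_1^{2u}\le\frac{C\,(1+B)}{\log A}.
\end{align*}
\end{lemma}
\begin{proof}
Let $z:=A-u\ge0$ and $Y:=\min\{z/\log A,1\}$. Since $\Delta z\le Be^z$, Kato's inequality gives $\Delta Y\le BA/\log A$ in the sense of distributions. Hence
\begin{align}\label{Y-average}
e^{s\Delta}Y\le\frac{z+BAs}{\log A}\qquad\mbox{for }s\ge0 .
\end{align}
Next, $2u\ge W:=A(1-Y)\ge0$. This is trivial where $Y=1$, and elsewhere it follows from $z<\log A\le A/2$. We compare $W$ with the constant potential $A$ by Duhamel's formula. Since the kernel of $e^{-t(-\Delta+W)}$ is at most $p_t$, we find
\begin{align*}
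K_1^{2u}(x)\le K_1^W(x)\le e^{-A}p_1(x,x)+\int_0^1Ae^{-As}\int_\Omega p_s(x,y)\,Y(y)\,p_{1-s}(y,x)\dd y\dd s .
\end{align*}
For $s\ge\frac12$ the inner integral is at most $p_1(x,x)\le C$. For $s\le\frac12$ it is at most $C(e^{s\Delta}Y)(x)$. With \eqref{Y-average} we conclude
\begin{align*}
K_1^{2u}\le Ce^{-A/2}+C\,\frac{z+B}{\log A}\le C\,\frac{1+z+B}{\log A}.
\end{align*}
Multiplication by $e^{-2z}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tube}]
In this proof, constants may also depend on $R_0$.

{\it The first iterate.} By \eqref{compare}, \eqref{from-below} and Lemma \ref{lem-heat} with $v=0$, there is a constant $\kappa_0$ with $|\log(\rho^0e^{v^0})|\le\kappa_0$. Lemma \ref{lem-PB} gives
\begin{align}\label{first-step}
|v^1-\vcl|\le\kappa_0,\qquad v^1\ge-\kappa_0-\log M,\qquad\sigma^1\le Me^{2\kappa_0}.
\end{align}

{\it Lower bound.} Since $\sigma^n>0$, we have $\Delta v^n\le\beta M$ for all $n\ge1$. Let $\ell:=\max\{\ell_0,\kappa_0+\log M\}$ and suppose that $v^n\ge-\ell$, as is true for $n=1$. At a minimum $x^*$ of $v^{n+1}$, equation \eqref{gummel} and Lemma \ref{lem-lower} yield
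\begin{align*}
M\ge m(x^*)\ge\rho^n(x^*)\,e^{v^n(x^*)-v^{n+1}(x^*)}\ge M\,e^{-\ell-v^{n+1}(x^*)} .
\end{align*}
Thus $v^{n+1}\ge-\ell$, and by induction this holds for all $n$. Now \eqref{from-below}, \eqref{compare} and \eqref{heat-lower} provide constants $\bar\rho>0$ and $\kappa\ge\kappa_0$ with
\begin{align*}
\rho^n\le\bar\rho\qquad\mbox{and}\qquad\rho^ne^{v^n}\ge e^{-\kappa}\qquad\mbox{for }n\ge1 .
\end{align*}
By \eqref{PB-comparison} and \eqref{first-step}, we obtain $u^n:=v^n-\vcl+\kappa\ge0$ for all $n\ge1$.

{\it Upper bound.} We claim that for a sufficiently large constant $A\ge2$ and all $n\ge1$
\begin{align}\label{induction}
u^n\le A\qquad\mbox{and}\qquad\sigma^n\le\bar\rho\,e^{A-u^n}.
\end{align}
For $n=1$ this follows from \eqref{first-step}. Assume \eqref{induction} for some $n$. Then
\begin{align*}
\sigma^{n+1}=\rho^ne^{u^n-u^{n+1}}\le\bar\rho\,e^{A-u^{n+1}},
\end{align*}
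which is the second claim for $n+1$. Moreover, $-\Delta u^n=\beta(\sigma^n-e^{-\vcl})\le\beta\bar\rho\,e^{A-u^n}$. We apply Lemma \ref{lem-theta} to $u^n-\kappa$ and Lemma \ref{lem-upper} to $u^n$ and get
\begin{align}\label{sigma-small}
\sigma^{n+1}=\rho^ne^{u^n-A}\,e^{A-u^{n+1}}\le\frac{C_2}{\sqrt{\log A}}\;\vartheta\,e^{A-u^{n+1}},
\end{align}
where $C_2$ depends neither on $A$ nor on $n$. On the other hand, \eqref{zeta} gives
\begin{align*}
-\Delta(u^{n+1}+\beta\zeta)=\beta\,(\sigma^{n+1}-\vartheta).
\end{align*}
At a maximum $x^*$ of $u^{n+1}+\beta\zeta$ we therefore have $\sigma^{n+1}(x^*)\ge\vartheta(x^*)$. We insert this into \eqref{sigma-small} and cancel $\vartheta(x^*)>0$. This cancellation is the reason why no lower bound on the density is needed. With $0\le\zeta\le2M$ we arrive at
\begin{align*}
\max_\Omega u^{n+1}\le u^{n+1}(x^*)+2\beta M\le A+\log\frac{C_2}{\sqrt{\log A}}+2\beta M .
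\end{align*}
The right side is at most $A$ if $\sqrt{\log A}\ge C_2e^{2\beta M}$. This proves \eqref{induction}.

Altogether, $-\kappa\le v^n-\vcl\le A$ and $0<\sigma^n\le\bar\rho\,e^A$ for all $n\ge1$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm-global}}\label{subsec-proof}
The following inequality explains why no damping is required. The Golden--Thompson inequality is used in a similar way for quantum iterative scaling in \cite{Ji22}.

\begin{lemma}\label{lem-GT}
For $v\in L^2(\Omega)$ and $k\in L^\infty(\Omega)$ we have $P(v+k)\le P(v)+\int_\Omega\rho[v]\,(e^{-k}-1)$.
\end{lemma}
\begin{proof}
Let $H:=H_v$. The Golden--Thompson inequality \cite[Chapter 8]{Sim05} states that $\Tr e^{-S-T}\le\Tr(e^{-S/2}e^{-T}e^{-S/2})$ for self-adjoint operators with $S$ bounded below and $T$ bounded. We apply it on each antisymmetric tensor power $\wedge^jL^2(\Omega)$ to the $j$-particle operators generated by $H$ and $k$. Summing over $j$ and using $\det(1+G)=\sum_j\Tr\wedge^jG$, we get
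\begin{align*}
\det(1+e^{-H-k})&\le\det\big(1+e^{-H/2}e^{-k}e^{-H/2}\big)\\
&=\det(1+e^{-H})\,\det\big(1+f(H)^{1/2}(e^{-k}-1)f(H)^{1/2}\big).
\end{align*}
Now take logarithms and use $\log\det(1+G)\le\Tr G$ for self-adjoint trace class operators $G>-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Constants may again depend on $R_0$. Let
\begin{align*}
\mathcal{T}:=\{v\in H^1(\Omega)\cap C(\Omega)\,|\,\|v-\vcl\|_\infty\le R\}.
\end{align*}
This convex set contains $v^n$ for all $n\ge1$, and its elements satisfy $v\ge-R-\log M$. By \eqref{from-below}, \eqref{compare} and the monotonicity of the heat kernel,
\begin{align}\label{tube-bounds}
\rho[v]\le C,\qquad\delta_v\ge c,\qquad\rho[v]\le C\rho[\tilde v]\qquad\mbox{for all }v,\tilde v\in\mathcal{T}.
\end{align}

{\it Energy decay.} For $n\ge1$ and $k\in H^1(\Omega)\cap L^\infty(\Omega)$, Lemma \ref{lem-GT} shows
\begin{align*}
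F(v^n+k)\le J_n(k):=F(v^n)+\langle F'(v^n),k\rangle+\frac1{2\beta}\|\nabla k\|^2+\int_\Omega\rho^n\,(e^{-k}-1+k).
\end{align*}
The functional $J_n$ is convex, and \eqref{gummel} says that its derivative vanishes at $w^n:=v^{n+1}-v^n$. Hence
\begin{align}\label{majorization}
F(v^{n+1})\le J_n(w^n)\le J_n(k)\qquad\mbox{for all }k\in H^1(\Omega)\cap L^\infty(\Omega).
\end{align}

{\it The solution lies in $\mathcal{T}$.} Since $|w^n|\le2R$, Taylor expansion of $J_n$ at $w^n$ gives
\begin{align*}
F(v^n)-F(v^{n+1})\ge J_n(0)-J_n(w^n)\ge c\,\tn{w^n}_{v^n}^2 .
\end{align*}
The energy is bounded below on $\mathcal{T}$, and $\rho^n\ge c\min_\Omega\rho[\vcl]>0$. Therefore $w^n\to0$ in $H^1(\Omega)$. By Proposition \ref{prop-tube} and elliptic regularity, the sequence $(v^n)_{n\ge1}$ is precompact in $C^1(\Omega)$. We can thus pass to the limit in \eqref{gummel} along a subsequence. The limit solves \eqref{SCF}, so $v^*$ exists and lies in $\mathcal{T}$.

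{\it Contraction.} By \eqref{a-vs-rho} and \eqref{tube-bounds},
\begin{align}\label{convexity}
a_v(h,h)\ge2c_3\,\tn{h}^2\qquad\mbox{for all }v\in\mathcal{T},\ h\in H^1(\Omega)
\end{align}
with a constant $c_3>0$. For $h:=v^*-v^n$ this implies
\begin{align*}
\langle F'(v^n),h\rangle\le F(v^*)-F(v^n)-c_3\tn{h}^2 .
\end{align*}
We insert $k=th$ with $0<t\le1$ into \eqref{majorization}. As $|h|\le2R$ and $\rho^n\le C\rho^*$, we obtain
\begin{align*}
F(v^{n+1})\le F(v^n)-t\,\big(F(v^n)-F(v^*)\big)-c_3t\,\tn{h}^2+C_3t^2\,\tn{h}^2 .
\end{align*}
The choice $t=\min\{\frac12,c_3/C_3\}$ proves \eqref{main1} with $q=1-t$.

{\it Error per electron.} We have $\int_\Omega\sigma^1=N$ by \eqref{gummel} and $\int_\Omega\rho^1\le CN$ by \eqref{tube-bounds}. Convexity of $F$ gives
\begin{align*}
F(v^1)-F(v^*)\le\langle F'(v^1),v^1-v^*\rangle=\int_\Omega(\sigma^1-\rho^1)(v^1-v^*)\le CN .
\end{align*}
With \eqref{main1} and \eqref{convexity} we conclude $c_3\tn{h}^2\le F(v^n)-F(v^*)\le CNq^n$. Let $|\varphi|\le1$. The Cauchy--Schwarz inequality for $\chi_v$, together with $\chi_v\le\rho[v]\le C\rho^*$ on $\mathcal{T}$, yields
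\begin{align*}
(\rho^n-\rho^*,\varphi)=\int_0^1(\chi_{v^n+sh}h,\varphi)\dd s\le C\,\tn{h}\,N^{1/2}.
\end{align*}
This proves \eqref{main2}.

{\it Pointwise error.} Let $\bar h$ be the mean of $h$. Since $h$ and $\Delta h$ are bounded by constants, so is $\nabla h$. Hence $|h-\bar h|\ge\frac12\|h-\bar h\|_\infty$ on a ball of radius $c\|h-\bar h\|_\infty\le\frac12$. The Poincar\'e inequality and $N\le ML^3$ now give
\begin{align*}
\|h-\bar h\|_\infty^5\le C\|h-\bar h\|^2\le CL^2\|\nabla h\|^2\le CL^5q^n .
\end{align*}
Finally, $|\bar h|\le N^{-1/2}\tn{h}+\|h-\bar h\|_\infty$, and \eqref{main3} follows.
\end{proof}
Taking $v^0=0$ in this proof, we record for later use that with uniform constants
\begin{align}\label{solution-bounds}
\|v^*-\vcl\|_\infty\le C,\qquad\|\rho^*\|_\infty\le C,\qquad\delta_{v^*}\ge c .
\end{align}

\subsection{Ostrowski theorem and proof of Theorem \ref{thm-asymptotic}}\label{subsec-ostrowski}
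We use the Ostrowski theorem \cite{Ost66} in its Banach space form, cf.\ \cite{Hen23} and the references there.

\begin{proposition}[Ostrowski theorem]\label{prop-ostrowski}
Let a map $\phi$ on a Banach space $\mathcal{X}$ be Fr\'echet differentiable at a fixed point $v^*$, and let $\phi'(v^*)$ have spectral radius $r<1$. For each $\eps>0$ there are a neighborhood of $v^*$ and a constant $C_\eps$ such that the iterates $v^{n+1}=\phi(v^n)$ starting in this neighborhood satisfy $\|v^n-v^*\|_{\mathcal{X}}\le C_\eps(r+\eps)^n\|v^0-v^*\|_{\mathcal{X}}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-asymptotic}]
The Gummel map $v\mapsto w=\phi(v)$ is defined by
\begin{align*}
-\beta^{-1}\Delta w+m-\rho[v]\,e^{v-w}=0 .
\end{align*}
The left side is continuously differentiable from $H^2(\Omega)\times H^2(\Omega)$ to $L^2(\Omega)$. By the implicit function theorem, $\phi$ is differentiable at $v^*$ with
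\begin{align*}
\phi'(v^*)=(-\beta^{-1}\Delta+\rho^*)^{-1}(\rho^*-\chi_{v^*}).
\end{align*}
This operator is compact on $H^2(\Omega)$, and its eigenvalues solve the symmetric problem \eqref{weighted-evp}. Each eigenpair of \eqref{weighted-evp} satisfies $1-\mu=a_{v^*}(h,h)/\tn{h}^2$. By \eqref{a-vs-rho}, all eigenvalues lie in $[0,1-\delta_{v^*}/(1+2\eta_{v^*})]$. Hence $\mu_1$ is the spectral radius, and \eqref{solution-bounds} bounds it away from one.

By \eqref{main3}, the iterates converge uniformly for every $v^0\in C(\Omega)$. Equation \eqref{gummel} then shows that they converge in $H^2(\Omega)$. They thus enter each of the neighborhoods in Proposition \ref{prop-ostrowski}, which finishes the proof.
\end{proof}

\section{Convergence rates for iterations with LDOS preconditioning}\label{sec-ldos}
In electronic structure codes the Fermi level is adjusted after every step. For $v\in H^1(\Omega)$, the function $s\mapsto\int_\Omega\rho[v+s]$ decreases from $\infty$ to $0$ and has a negative derivative. Hence there is a unique constant $s(v)$ such that $\Pi(v):=v+s(v)$ satisfies $\int_\Omega\rho[\Pi(v)]=N$. The map $\Pi$ is continuously differentiable, with
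\begin{align}\label{projection}
\Pi(v^*)=v^*,\qquad\Pi'(v^*)h=h-\frac{a_{v^*}(h,1)}{a_{v^*}(1,1)} .
\end{align}

\begin{definition}[LDOS iteration]
Let $\mathcal{B}_v:=-\beta^{-1}\Delta+D[v]$. For a damping parameter $\alpha>0$ and $v^0\in H^1(\Omega)$, set
\begin{align}\label{ldos}
v^{n+1}:=\Pi\big(v^n-\alpha\,\mathcal{B}_{v^n}^{-1}F'(v^n)\big).
\end{align}
\end{definition}
Written for the input density $m-\beta^{-1}\Delta v^n$, this is the damped iteration with the preconditioner of \cite{HeL21}. The rank-one term of that preconditioner is not visible in \eqref{ldos}, because $\int_\Omega\rho[v^n]=N$ implies that $\mathcal{B}_{v^n}^{-1}F'(v^n)$ is orthogonal to $D[v^n]$.

\begin{theorem}[Size-independent local rate]\label{thm-ldos}
Assume \ref{A1}--\ref{A3} and let $\eta\ge\frac\beta{12}\|\rho^*\|_\infty$. By \eqref{solution-bounds}, $\eta$ can be chosen to depend only on $\beta$ and $M$. For $0<\alpha<2/(1+\eta)$ let
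\begin{align*}
r(\alpha):=\max\Big\{1-\frac{\alpha}{1+2\eta},\ \alpha(1+\eta)-1\Big\}<1 .
\end{align*}
Then for every $\eps>0$ there are an $H^1$-neighborhood $S_\eps$ of $v^*$ and a constant $C_\eps$ such that the iterates \eqref{ldos} satisfy
\begin{align*}
\|v^n-v^*\|_{H^1(\Omega)}\le C_\eps\,(r(\alpha)+\eps)^n\,\|v^0-v^*\|_{H^1(\Omega)}\qquad\mbox{for all }v^0\in S_\eps .
\end{align*}
\end{theorem}
The system enters the rate and the admissible damping only through the maximum of its density. In particular, no damping is needed if $\beta\|\rho^*\|_\infty<12$. In contrast to Theorem \ref{thm-global}, the result is local, and we do not claim that $S_\eps$ and $C_\eps$ are uniform.

\begin{proof}
Let $\phi$ be the iteration map on $H^1(\Omega)$. By Proposition \ref{prop-smooth}, the isomorphism $\mathcal{B}_v:H^1(\Omega)\to H^{-1}(\Omega)$ depends differentiably on $v$. Its derivative does not contribute at $v^*$ because $F'(v^*)=0$. Hence
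\begin{align*}
\phi'(v^*)=\Pi'(v^*)\,(1-\alpha T),\qquad T:=\mathcal{B}_{v^*}^{-1}F''(v^*).
\end{align*}
The operator $T$ is self-adjoint for the inner product $b_{v^*}$, with Rayleigh quotient $a_{v^*}(h,h)/b_{v^*}(h,h)$. By \eqref{a-vs-b}, its spectrum lies in $[(1+2\eta)^{-1},1+\eta]$. It is also self-adjoint for $a_{v^*}$, so that $1-\alpha T$ has norm at most $r(\alpha)$ in this inner product. By \eqref{projection}, $\Pi'(v^*)$ is an $a_{v^*}$-orthogonal projection. Thus $\phi'(v^*)$ has spectral radius at most $r(\alpha)$, and Proposition \ref{prop-ostrowski} applies.
\end{proof}

\section{Convergence rates for translation-invariant preconditioners}\label{sec-kerker}
Both iterations above adapt to the geometry through a weight, which is either $\rho$ or $D$. We finally show that such an adaptation is necessary, which confirms the observations in \cite{HeL21,LiY13}.

\begin{definition}[Homogeneously preconditioned iteration]
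Let $H^1_\diamond(\Omega)$ consist of the functions in $H^1(\Omega)$ with mean zero. Let $\mathcal{B}$ be a bounded, symmetric and coercive operator from $H^1_\diamond(\Omega)$ to its dual that commutes with all translations. For $\alpha>0$, set
\begin{align}\label{homogeneous}
v^{n+1}:=\phi(v^n):=\Pi\big(v^n-\alpha\,\mathcal{B}^{-1}F'(v^n)\big).
\end{align}
\end{definition}
Simple mixing corresponds to $\mathcal{B}=-\beta^{-1}\Delta$ and Kerker's method to $\mathcal{B}=\beta^{-1}(k_0^2-\Delta)$. In the next theorem, $\mathcal{B}$ and $\alpha$ may be tuned to the system in any way.

\begin{theorem}[Slow convergence in the presence of vacuum]\label{thm-kerker}
Assume \ref{A1}--\ref{A3} and $N\ge|\Omega|/M$. Suppose that $m$ vanishes on a ball of radius $r$, where $1\le r\le\frac12\min_iL_i$. Then for all $\mathcal{B}$ and $\alpha$, the spectral radius of the derivative $\phi'(v^*)$ of the map in \eqref{homogeneous} is at least $1-Cr^{-2}$, with a uniform constant $C$.
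\end{theorem}
For a slab that fills half of a cubic cell, the rate is therefore at best $1-CL^{-2}$, while the rates in Theorems \ref{thm-global} and \ref{thm-ldos} do not depend on $L$.

\begin{proof}
Let the ball be $B_r$, centered at the origin. We first bound the density there by the barrier argument of Keller and Osserman \cite{Kel57,Oss57}. At a maximum of $-\vcl+2\log(r^2-|x|^2)$ in $B_r$ we have
\begin{align*}
\beta e^{-\vcl}=-\Delta\vcl\le-2\Delta\log(r^2-|x|^2)\le\frac{12\,r^2}{(r^2-|x|^2)^2}.
\end{align*}
Hence $\beta e^{-\vcl}(r^2-|x|^2)^2\le12r^2$ in all of $B_r$, and $e^{-\vcl}\le Cr^{-2}$ in $B_{r/2}$. With \eqref{theta} and $e^{-\vcl}\le M$ we get $\vartheta\le Cr^{-2}$ in $B_{r/4}$. Lemma \ref{lem-theta} and \eqref{solution-bounds} then give $\rho^*\le Cr^{-2}$ in $B_{r/4}$.

Next we describe the linearization. The projection $\Pi'(v^*)$ maps $H^1_\diamond(\Omega)$ isomorphically onto the $a_{v^*}$-orthogonal complement of the constants, and this complement is invariant under $\phi'(v^*)$. Under the isomorphism, the restriction of $\phi'(v^*)$ becomes a $\mathcal{B}$-self-adjoint operator with Rayleigh quotient
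\begin{align*}
1-\alpha\,\frac{\hat a(w)}{\langle\mathcal{B}w,w\rangle},\qquad\hat a(w):=\min_{s\in\R}a_{v^*}(w+s,w+s).
\end{align*}

We now construct two test functions. Since $\rho^*\le C$ and $N\ge8r^3/M$, there is a uniform $\tau\in(0,\frac14]$ such that $\rho^*$ has mass at most $N/2$ on every ball of radius $\tau r$. Let $w_0$ be a fixed non-zero bump function, rescaled to have support in $B_{\tau r}$. By \eqref{a-vs-rho},
\begin{align*}
\hat a(w_0)\le\tn{w_0}^2\le Cr^{-2}\|w_0\|^2 .
\end{align*}
Averaging over all translations, we find a translate $w_1$ of $w_0$ with $(\rho^*w_1,w_1)\ge N|\Omega|^{-1}\|w_0\|^2$. By \eqref{a-vs-rho}, \eqref{solution-bounds} and the Cauchy--Schwarz inequality on the support of $w_1$,
\begin{align*}
\hat a(w_1)\ge c\,\Big((\rho^*w_1,w_1)-\frac{(\rho^*,w_1)^2}{N}\Big)\ge\frac c2\,(\rho^*w_1,w_1)\ge\frac{c}{2M}\,\|w_0\|^2 .
\end{align*}
Subtracting the means from $w_0$ and $w_1$ does not change $\hat a$. Afterwards, both functions have the same value $\gamma:=\langle\mathcal{B}w_j,w_j\rangle$ by translation invariance. If the spectral radius exceeds one, there is nothing to prove. Otherwise $\alpha\hat a(w_1)/\gamma\le2$, and the spectral radius is at least
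\begin{align*}
1-\frac{\alpha\,\hat a(w_0)}{\gamma}\ge1-2\,\frac{\hat a(w_0)}{\hat a(w_1)}\ge1-Cr^{-2}.
\end{align*}
This is the asserted bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CKL21} E. Canc\`es, G. Kemlin and A. Levitt. Convergence analysis of direct minimization and self-consistent iterations. {\it SIAM J. Matrix Anal. Appl.} 42 (2021), 243--274.
\bibitem{CaL00} E. Canc\`es and C. Le Bris. Can we outperform the DIIS approach for electronic structure calculations? {\it Int. J. Quantum Chem.} 79 (2000), 82--90.
\bibitem{ChZ21} I. Chenn and S. Zhang. On the reduced Hartree--Fock equations with a small Anderson type background charge distribution. arXiv:2105.00295.
\bibitem{DLS78} F. J. Dyson, E. H. Lieb and B. Simon. Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. {\it J. Stat. Phys.} 18 (1978), 335--383.
\bibitem{Gum64} H. K. Gummel. A self-consistent iterative scheme for one-dimensional steady state transistor calculations. {\it IEEE Trans. Electron Devices} 11 (1964), 455--465.
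\bibitem{Har67} A. B. Harris. Bounds for certain thermodynamic averages. {\it J. Math. Phys.} 8 (1967), 1044--1045.
\bibitem{Hen23} P. Henning. The dependency of spectral gaps on the convergence of the inverse iteration for a nonlinear eigenvector problem. {\it Math. Models Methods Appl. Sci.} 33 (2023), 1517--1544.
\bibitem{HeL21} M. F. Herbst and A. Levitt. Black-box inhomogeneous preconditioning for self-consistent field iterations in density functional theory. {\it J. Phys.: Condens. Matter} 33 (2021), 085503.
\bibitem{Ji22} Z. Ji. Classical and quantum iterative optimization algorithms based on matrix Legendre--Bregman projections. arXiv preprint, 2022.
\bibitem{Kel57} J. B. Keller. On solutions of $\Delta u=f(u)$. {\it Comm. Pure Appl. Math.} 10 (1957), 503--510.
\bibitem{Ker81} G. P. Kerker. Efficient iteration scheme for self-consistent pseudopotential calculations. {\it Phys. Rev. B} 23 (1981), 3082--3084.
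\bibitem{Lev20} A. Levitt. Screening in the finite-temperature reduced Hartree--Fock model. {\it Arch. Ration. Mech. Anal.} 238 (2020), 901--927.
\bibitem{LiY13} L. Lin and C. Yang. Elliptic preconditioner for accelerating the self-consistent field iteration in Kohn--Sham density functional theory. {\it SIAM J. Sci. Comput.} 35 (2013), S277--S298.
\bibitem{Nie93} F. Nier. A variational formulation of Schr\"odinger--Poisson systems in dimension $d\le3$. {\it Comm. Partial Differential Equations} 18 (1993), 1125--1147.
\bibitem{Oss57} R. Osserman. On the inequality $\Delta u\ge f(u)$. {\it Pacific J. Math.} 7 (1957), 1641--1647.
\bibitem{Ost66} A. M. Ostrowski. {\it Solution of Equations and Systems of Equations}. Second edition, Academic Press, 1966.
\bibitem{Pin02} O. Pinaud. Transient simulations of a resonant tunneling diode. {\it J. Appl. Phys.} 92 (2002), 1987--1994.
\bibitem{RCW01} D. Raczkowski, A. Canning and L. W. Wang. Thomas--Fermi charge mixing for obtaining self-consistency in density functional calculations. {\it Phys. Rev. B} 64 (2001), 121101.
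\bibitem{Sim82} B. Simon. Schr\"odinger semigroups. {\it Bull. Amer. Math. Soc.} 7 (1982), 447--526.
\bibitem{Sim05} B. Simon. {\it Trace Ideals and Their Applications}. Second edition, American Mathematical Society, 2005.
\bibitem{TGPR97} A. Trellakis, A. T. Galick, A. Pacelli and U. Ravaioli. Iteration scheme for the solution of the two-dimensional Schr\"odinger--Poisson equations in quantum structures. {\it J. Appl. Phys.} 81 (1997), 7880--7884.
\end{thebibliography}

\end{document}
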